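\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{balls}{Ball construction}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\boE}{\mathcal{E}_{\varepsilon,V}}
\newcommand{\Ee}{E_{\varepsilon,\eta}}
\newcommand{\ee}{e_{\varepsilon,\eta}}
\newcommand{\rhotf}{\rho_{\scriptscriptstyle{TF}}}
\newcommand{\Otf}{\Omega_{\scriptscriptstyle{TF}}}
\newcommand{\rmin}{\rho_{\min}}
\newcommand{\emin}{\eta_{\min}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the vortex motion law for the two dimensional non homogeneous Gross-Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

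\begin{document}
\maketitle

\begin{abstract}
Jerrard and Smets proved that Gross-Pitaevskii vortices follow the level lines of the background density, and estimated the error at a fixed value of the Ginzburg-Landau parameter. We give a short proof of both results. Once the Jacobian is weighted by the square root of the density, the force on a vortex involves only the energy density, so that no approximation across the cores is needed.
\end{abstract}

\section{Introduction}

This paper concerns the equation
\begin{equation}\tag{GP}\label{GP}
i\partial_t u-\Delta u+\frac1{\eps^2}\big(V(x)+|u|^2\big)u=0,\qquad u:\R^2\times\R^+\to\C,
\end{equation}
which models a trapped Bose-Einstein condensate. The parameter $\eps>0$ is small, and the potential $V\ge0$ is smooth and tends to $+\infty$ at infinity. The flow conserves the energy and the mass,
\[
\boE(u)=\int_{\R^2}\frac{|\nabla u|^2}2+\frac1{\eps^2}\Big(V\frac{|u|^2}2+\frac{|u|^4}4\Big),
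\qquad M(u)=\int_{\R^2}|u|^2 .
\]
Fix $m>0$ and let $\eta$ be a ground state, that is, a positive minimizer of $\boE$ under the constraint $M=m$. For some $\lambda\in\R$ it solves
\begin{equation}\label{EL}
-\eps^2\Delta\eta+(V+\eta^2)\eta=\lambda\eta .
\end{equation}
As $\eps\to0$, the density $\eta^2$ approaches the Thomas-Fermi profile $\rhotf:=(\lambda_0-V)^+$, where $\lambda_0$ is fixed by $\int\rhotf=m$. We put $\Otf:=\{\rhotf>0\}$, and throughout we write
\[
L:=|\log\eps|,\qquad (z,w):={\rm Re}(z\bar w),\qquad y^\perp:=(-y_2,y_1),
\]
\[
j(u):=(iu,\nabla u),\qquad Ju:=\tfrac12\curl j(u)=\det\nabla u .
\]

Given distinct points $b_1^0,\dots,b_l^0\in\Otf$ and degrees $d_i\in\{-1,+1\}$, define $b_i(t)$ by
\[
\dot b_i=d_i\nabla^\perp\log\rhotf(b_i),\qquad b_i(0)=b_i^0 .
\]
The following motion law is due to Jerrard and Smets \cite{JS}.

\begin{thm}\label{thm:limit}
Let $u_\eps$ solve \eqref{GP} and set\footnote{References to \cite{JS} follow the arXiv version. Its Theorem 1 prints $t|\log\eps|$ for the time $t/|\log\eps|$ given by the change of variables made there.} $u_\eps^t:=u_\eps(\cdot,t/L)$. Assume that
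\[
M(u_\eps^0)=m,\qquad \boE(u_\eps^0)\le\boE(\eta)+\pi L\sum_{i=1}^l\rhotf(b_i^0)+o(L),
\]
and that the convergence
\begin{equation}\label{conv}
\curl\frac{j(u_\eps^t)}{\rhotf}\longrightarrow2\pi\sum_{i=1}^ld_i\delta_{b_i(t)}\quad\text{in }W^{-1,1}_{\rm loc}(\Otf),\quad\text{as }\eps\to0,
\end{equation}
holds at $t=0$. Then \eqref{conv} holds for as long as the points $b_i(t)$ stay distinct.
\end{thm}

For a constant background, vortex motion was derived in \cite{CoJe,LiXi} and made quantitative in \cite{JeSp2}. Other treatments of non constant backgrounds concern flows with dissipation \cite{SeTi}, inhomogeneities of size $1/L$ \cite{KMS}, or a diverging number of vortices \cite{DuSe}. The same law governs concentrated vortices of the lake equations \cite{DVS,HLM}. As far as we know, the argument of \cite{JS} has remained the only proof of Theorem \ref{thm:limit} and of its quantitative form, Theorem \ref{thm:main} below. Our purpose is to give a simpler one.

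\subsection{The weighted equation and Theorem \ref{thm:main}}

If $u$ solves \eqref{GP}, then by \eqref{EL} the function $v$ defined by
\begin{equation}\label{change}
u(x,t/L)=e^{i\lambda t/(\eps^2L)}\,\eta(x)\,v(x,t)
\end{equation}
solves
\begin{equation}\tag{NHG}\label{NHG}
iL\eta^2\partial_tv-\dv(\eta^2\nabla v)+\frac{\eta^4}{\eps^2}(|v|^2-1)v=0 .
\end{equation}
The energy associated with this equation is
\[
\Ee(v;A):=\int_A\ee(v),\qquad \ee(v):=\eta^2\frac{|\nabla v|^2}2+\eta^4\frac{(|v|^2-1)^2}{4\eps^2},
\]
and we omit $A$ when $A=\R^2$. Multiplying \eqref{EL} by $\eta(|v|^2-1)$ and integrating gives the splitting of Lassoued and Mironescu \cite{LaMi}:
\begin{equation}\label{split}
\boE(u)=\boE(\eta)+\Ee(v)\qquad\text{if }M(u)=m .
\end{equation}

We adopt the framework of \cite{JS}. Thus $\eta$ may now be any smooth positive function on $\R^2$ for which \eqref{NHG} is globally well posed in the energy space, with solutions that are limits of smooth ones. This includes ground states. For a finite energy solution $v$, the map $t\mapsto v^t:=v(\cdot,t)$ is then continuous in $H^1_{\rm loc}(\R^2)$, and $\Ee(v^t)$ is constant.

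Let $\Omega$ be a bounded open set, $\emin:=\inf_\Omega\eta>0$, and
\[
\|\mu\|:=\|\mu\|_{W^{-1,1}(\Omega)}=\sup\big\{\langle\mu,\varphi\rangle:\ \varphi\in W^{1,\infty}_0(\Omega),\ |\varphi|\le1,\ |\nabla\varphi|\le1\big\}.
\]
Let $a_1,\dots,a_l:[0,T_{\rm col}]\to\Omega$ solve
\begin{equation}\label{ODE}
\dot a_i=d_i\nabla^\perp\log\eta^2(a_i)
\end{equation}
and suppose that they do not collide, so that
\[
\rmin:=\min_{0\le t\le T_{\rm col}}\min\Big\{1,\ \min_i\dist(a_i(t),\partial\Omega),\ \min_{i\ne k}\tfrac12|a_i(t)-a_k(t)|\Big\}>0 .
\]
The discrepancy and the surplus energy of $v$ are
\[
r_a^t:=\Big\|Jv^t-\pi\sum_{i=1}^ld_i\delta_{a_i(t)}\Big\|,\qquad
\Sigma:=\Big(\frac{\Ee(v^t)}L-\pi\sum_{i=1}^l\eta^2(a_i(t))\Big)^+ .
\]
Since \eqref{ODE} conserves $\eta(a_i)$, the number $\Sigma$ does not depend on $t$.

\begin{thm}\label{thm:main}
There are $\eps_0,\gamma_0,C_0>0$, depending only on $l$, $\emin$, $\rmin$ and $\|\eta^2\|_{W^{2,\infty}(\Omega)}$, with the following property. If $\eps\le\eps_0$, $t\le T_{\rm col}$, and $\Sigma+r_a^\tau\le\gamma_0$ for $0\le\tau\le t$, then
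\begin{equation}\label{main}
r_a^t\le r_a^0+\Big(\Sigma+r_a^0+\frac{\log L}L\Big)\big(e^{C_0t}-1\big)+C_0\,\eps^{1/2}.
\end{equation}
\end{thm}

\begin{rem}\label{rem:statement}
This is Theorem 2 of \cite{JS}, stated with the quantities that its proof uses. The printed statement omits the positive part in $\Sigma$, and lists $\|\nabla\eta^2\|_\infty$ in place of $\|\eta^2\|_{W^{2,\infty}}$. The proof in \cite{JS}, however, uses the positive part (Section 6), as well as bounds on $\nabla^2\eta$ and on $\sup\eta$ (Steps 4 and 6 in the proof of Proposition 5). We show in Remark \ref{rem:sharp} that the estimate is false without the positive part, and also without the dependence on $\nabla^2\eta$.
\end{rem}

\subsection{Ingredients of the proof}

As in \cite{CoJe,JS}, we follow the vortices through the identity
\begin{equation}\label{evol}
L\frac d{dt}\int\varphi\,Jv=\int\eta^2\,\partial_kX_n\,(\partial_kv,\partial_nv)-\int\nabla^\perp\varphi\cdot\nabla\eta^2\,\frac{(|v|^2-1)^2}{4\eps^2},
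\end{equation}
where $\varphi\in C_c^\infty(\R^2)$, $X:=\eta^{-2}\nabla^\perp\varphi$, and repeated indices $k,n$ are summed. The usual choice is to take $\varphi$ affine near a vortex. One then has to know the whole tensor $(\partial_kv,\partial_nv)$ in the core. Energy bounds determine its trace accurately, but not its trace-free part: stretching a vortex by a factor $1+\theta$ creates an anisotropy of order $\theta L$ at an energy cost of order $\theta^2L$ (compare \cite{KuSp}). The resulting square root is fatal to a Gronwall argument. Jerrard and Smets overcome this by comparing $j(v)$ with a reference field across the core, averaging over short time steps, and treating the cross terms with a weighted Hodge decomposition and the continuity equation.

We take instead
\[
\varphi(x)=\eta(x)\,\nu\cdot(x-a_i(t))\qquad\text{near }a_i(t),
\]
with $\nu$ a constant vector. The symmetric part of $\nabla X$ at $a_i(t)$ is then a multiple of the identity, and the trace-free part of the tensor drops out. What remains of \eqref{evol} is the energy density, plus a term whose coefficient vanishes at $a_i(t)$ (Lemma \ref{lem:identity}). It is therefore enough to know where the energy and the Jacobian are located. This we read from the ball construction of Jerrard \cite{Je} and Sandier \cite{Sa}, the only result on vortices that we quote.

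The substitution $\varphi=\eta\psi$ is the classical Liouville transformation for the operator $\dv(\eta^{-2}\nabla\,\cdot)$, but we have not found it used in \eqref{evol} before. The general scheme, a Gronwall argument for $\Sigma+r_a^t+\log L/L$, comes from \cite{JS}.

In Sections \ref{sec:loc} to \ref{sec:proof}, the constants $C$ and those implied by $O(\cdot)$ depend only on the quantities listed in Theorem \ref{thm:main}, and $\eps$ is small in terms of these quantities.

\section{A weighted identity for the Jacobian}

\begin{lem}\label{lem:identity}
Let $v$ be a finite energy solution of \eqref{NHG}, and let $\psi(x,t)$ be smooth and compactly supported in $x$. Then
\begin{equation}\label{key}
\begin{split}
\frac d{dt}\int\eta\psi\,Jv=\int\eta\,\partial_t\psi\,Jv&+\frac1L\int\frac{\nabla\psi\cdot\nabla^\perp\log\eta^2}{\eta}\,\ee(v)\\
&+\frac1L\int R_{kn}\,(\partial_kv,\partial_nv),
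\end{split}
\end{equation}
where
\[
R_{kn}:=\eta\,\partial_k(\nabla^\perp\psi)_n-\eta^2\psi\,\partial_k(\nabla^\perp\eta^{-1})_n .
\]
\end{lem}

\begin{proof}
We may assume that $v$ is smooth and, by the product rule, that $\psi$ does not depend on $t$. We first check \eqref{evol}. From $\partial_tJv=\curl(i\partial_tv,\nabla v)$ and \eqref{NHG},
\begin{align*}
L\frac d{dt}\int\varphi\,Jv&=-\int(iL\partial_tv,\nabla^\perp\varphi\cdot\nabla v)\\
&=-\int\big(\dv(\eta^2\nabla v),X\cdot\nabla v\big)+\int\eta^2\,\nabla^\perp\varphi\cdot\nabla\frac{(|v|^2-1)^2}{4\eps^2}.
\end{align*}
Integration by parts gives \eqref{evol}, since the additional term $\frac12\int\eta^2X\cdot\nabla|\nabla v|^2$ vanishes by $\dv(\eta^2X)=0$.

Now let $\varphi=\eta\psi$. Then $X=\eta^{-1}\nabla^\perp\psi-\psi\nabla^\perp\eta^{-1}$, so that
\[
\eta^2\partial_kX_n=\partial_k\psi\,(\nabla^\perp\eta)_n-\partial_k\eta\,(\nabla^\perp\psi)_n+R_{kn}.
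\]
For all $p,q,z\in\R^2$ we have
\[
(p\cdot z)(q^\perp\cdot z)-(q\cdot z)(p^\perp\cdot z)=(p\cdot q^\perp)\,|z|^2 .
\]
We apply this with $p=\nabla\psi$, $q=\nabla\eta$, and $z=\nabla{\rm Re}\,v$ or $\nabla{\rm Im}\,v$, and obtain
\[
\eta^2\partial_kX_n\,(\partial_kv,\partial_nv)=(\nabla\psi\cdot\nabla^\perp\eta)\,|\nabla v|^2+R_{kn}\,(\partial_kv,\partial_nv).
\]
Moreover $-\nabla^\perp\varphi\cdot\nabla\eta^2=2\eta^2\,\nabla\psi\cdot\nabla^\perp\eta$. The total coefficient of $\nabla\psi\cdot\nabla^\perp\eta$ in \eqref{evol} is thus
\[
|\nabla v|^2+\eta^2\frac{(|v|^2-1)^2}{2\eps^2}=\frac2{\eta^2}\,\ee(v),
\]
and \eqref{key} follows.
\end{proof}

\section{Localization of the energy and the Jacobian}\label{sec:loc}

This section does not involve the equation. We quote the ball construction in the form given by Sandier and Serfaty \cite[Proposition 2.1]{SaSe}, taking there $A=0$ and $\beta=1/4$. Write $e_\kappa(v):=\frac12|\nabla v|^2+\frac1{4\kappa^2}(|v|^2-1)^2$ and $\Omega_\kappa:=\{x:\dist(x,\R^2\setminus\Omega)>\kappa\}$.

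\begin{balls}
There are universal constants $\kappa_0,c_0>0$ such that the following holds. Let $0<\kappa<\kappa_0$, let $v$ be smooth with $\int_\Omega e_\kappa(v)\le\kappa^{-1/4}$, and let $c_0\kappa^{3/4}<s<1/2$. Then the set $\{x\in\Omega_\kappa:|v(x)|<1/2\}$ is covered by finitely many disjoint closed discs whose radii sum to at most $s$. If in addition $2\le\Lambda\le(s/\kappa)^{1/2}$ and $\int_\Omega e_\kappa(v)<\Lambda\log(s/\kappa)$, then each of these discs $D$ that lies in $\Omega_\kappa$ satisfies
\[
\int_De_\kappa(v)\ge\pi|d_D|\Big(\log\frac s{\Lambda\kappa}-c_0\Big),\qquad d_D:=\deg(v,\partial D).
\]
\end{balls}

We combine it with the Jacobian estimate of Jerrard and Soner \cite{JeSo} (see also \cite[Chapter 6]{SaSeBook}), whose short proof we recall.

\begin{lem}\label{lem:balls}
Let $v$ be smooth on $\R^2$ with $\Ee(v;\Omega)\le CL$, and let $\eps^{3/5}\le s\le L^{-2}$. There are finitely many disjoint closed discs $D\subset\Omega$, with centers $x_D$ and radii at most $s$, and nonzero integers $d_D$, such that
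\begin{gather}
\int_D\eta^{-2}\ee(v)\ge\pi|d_D|\Big(\log\frac s\eps-C\Big),\label{lower}\\
\Big\|Jv-\pi\sum_Dd_D\delta_{x_D}\Big\|\le CsL.\label{jac}
\end{gather}
\end{lem}

\begin{proof}
For $\kappa:=\eps/\emin$ we have $e_\kappa(v)\le\eta^{-2}\ee(v)$ in $\Omega$, and $\log(s/\kappa)\ge L/3$. The ball construction therefore applies with $\Lambda$ a large constant. We keep the discs that lie in $\Omega_\kappa$ and have nonzero degree. They satisfy \eqref{lower}.

Let $w:=v/\max(|v|,\frac12)$. Then $j(w)=j(v)/\max(|v|,\frac12)^2$, whence
\[
|j(v)-j(w)|\le2|\nabla v|\,\big||v|^2-1\big|\le C\kappa\,e_\kappa(v)
\quad\text{and}\quad\|Jv-Jw\|\le C\eps L .
\]
We have $Jw=4Jv$ where $|v|<\frac12$, and $Jw=0$ almost everywhere else. In particular $\int_\Omega|Jw|\le CL$, and $Jw$ vanishes in $\Omega_\kappa$ outside the discs of the construction. For each of these discs contained in $\Omega_\kappa$ we have $|w|=1$ on $\partial D$, so $\int_DJw=\pi d_D$. A $1$-Lipschitz function $\varphi$ vanishing outside $\Omega$ satisfies $|\varphi-\varphi(x_D)|\le s$ on such a disc. It satisfies $|\varphi|\le2s+\kappa\le3s$ on the other discs and outside $\Omega_\kappa$. Hence
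\[
\Big|\int\varphi\,Jw-\pi\sum_Dd_D\varphi(x_D)\Big|\le3s\int_\Omega|Jw|\le CsL .\qedhere
\]
\end{proof}

The next statement takes the place of Propositions 1 and 2 of \cite{JS}. The second of these relies on the refined Jacobian estimates of \cite{JeSp1}, which we replace by a parity argument.

\begin{prop}\label{prop:loc}
There is $\sigma_0\in(0,\rmin/4]$, depending only on the quantities listed in Theorem \ref{thm:main}, with the following property. Let the discs $B(a_i,\rmin)$, $1\le i\le l$, be disjoint and contained in $\Omega$, and let $\log L/L\le\sigma\le\sigma_0$. Suppose that $v\in H^1_{\rm loc}(\R^2)$ satisfies
\begin{equation}\label{hyp}
\frac{\Ee(v;\Omega)}L<\pi\sum_i\eta^2(a_i)+\sigma,\qquad\Big\|Jv-\pi\sum_id_i\delta_{a_i}\Big\|<\sigma .
\end{equation}
Then, with $B_i:=B(a_i,\sigma)$,
\begin{equation}\label{conc}
\frac{\Ee(v;B_i)}L=\pi\eta^2(a_i)+O(\sigma),\qquad\frac{\Ee(v;\Omega\setminus\bigcup_iB_i)}L=O(\sigma),
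\end{equation}
and there are points $\xi_i$ such that
\begin{equation}\label{xi}
|\xi_i-a_i|\le2\sigma,\qquad\Big\|Jv-\pi\sum_id_i\delta_{\xi_i}\Big\|\le\eps^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
The hypotheses are open and the conclusions are closed under convergence in $H^1\cap L^4(\Omega)$, so we may assume that $v$ is smooth.

\smallskip
{\bf Step 1: proof of \eqref{conc}.} We use Lemma \ref{lem:balls} with $s=L^{-2}$. By \eqref{jac}, \eqref{hyp} and $\sigma\ge\log L/L$,
\[
\pi\Big\|\sum_Dd_D\delta_{x_D}-\sum_id_i\delta_{a_i}\Big\|\le\sigma+\frac CL<\frac{\pi\sigma}2 .
\]
Testing with $(\frac\sigma2-|x-a_i|)^+$ shows that some center $x_D$ lies in $B(a_i,\sigma/2)$. The corresponding disc is contained in $B_i$, and \eqref{lower} gives
\[
\Ee(v;B_i)\ge\big(\eta^2(a_i)-C\sigma\big)\big(\pi L-C\log L\big)\ge\pi\eta^2(a_i)L-C\sigma L .
\]
These $l$ lower bounds and the upper bound in \eqref{hyp} imply \eqref{conc}.

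\smallskip
{\bf Step 2: proof of \eqref{xi}.} We now use Lemma \ref{lem:balls} with $s=\eps^{3/5}$. The right-hand side of \eqref{jac} is then at most $\eps^{1/2}$, and that of \eqref{lower} is at least $\frac38\pi|d_D|L$. On the other hand, if $\sigma_0$ is small, \eqref{conc} gives
\[
\int_{\Omega\setminus\bigcup_iB_i}\eta^{-2}\ee(v)<\frac38\pi L,\qquad\int_{B(a_i,\rmin)}\eta^{-2}\ee(v)<\frac98\pi L .
\]
By the first bound, every disc $D$ meets some $B_i$, and so lies in $B(a_i,2\sigma)$. By the second, the family $\mathcal D_i$ of discs lying in $B(a_i,2\sigma)$ satisfies $\sum_{\mathcal D_i}|d_D|<3$. Testing \eqref{jac} and \eqref{hyp} with $\min\{\frac12\rmin,(\rmin-|x-a_i|)^+\}$, we find
\[
\frac{\pi\rmin}2\Big|\sum_{\mathcal D_i}d_D-d_i\Big|\le\sigma+\eps^{1/2}\le\frac{\rmin}2 ,
\]
so that $\sum_{\mathcal D_i}d_D=d_i$. Thus $\sum_{\mathcal D_i}|d_D|$ is odd and less than $3$. It follows that $\mathcal D_i$ consists of one disc, of degree $d_i$, and we let $\xi_i$ be its center.
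\end{proof}

\section{Control of the weighted moments}

Let $v$ and $a_i$ be as in Theorem \ref{thm:main}, and put
\[
\sigma(t):=\Sigma+r_a^t+\frac{\log L}L .
\]
Whenever $\sigma(t)\le\sigma_0$, Proposition \ref{prop:loc} applies to $v^t$ and the points $a_i(t)$, with $\sigma=\sigma(t)$. Fix $\chi\in C_c^\infty(B(0,\rmin))$ equal to $1$ on $B(0,\rmin/2)$, and define the weighted moments
\[
P_i(t):=\int\eta(x)\,\chi(x-a_i(t))\,\big(x-a_i(t)\big)\,Jv^t\,dx\ \in\R^2 .
\]

\begin{prop}\label{prop:moment}
If $\sigma(t)\le\sigma_0$, then $|\dot P_i(t)|\le C\sigma(t)$.
\end{prop}

\begin{proof}
Let $\nu$ be a unit vector. We apply Lemma \ref{lem:identity} with
\[
\psi(x,t):=\chi(x-a_i(t))\,\nu\cdot(x-a_i(t)),
\]
so that the left-hand side of \eqref{key} is $\nu\cdot\dot P_i$, and we consider the three terms on the right. Note that $\psi$ is supported in $B(a_i,\rmin)$, and that on $B_i$ we have $\nabla\psi=\nu$ and $|\psi|\le\sigma$.

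The function $\eta\,\partial_t\psi=-\eta\,\dot a_i\cdot\nabla\psi$ has norm at most $C$ in $W_0^{1,\infty}(\Omega)$. By the definition of $r_a^t$, the first term is
\[
-\pi d_i\,\eta(a_i)\,\nu\cdot\dot a_i+O(\sigma).
\]
The coefficient of $\ee(v)$ in the second term is bounded, and on $B_i$ it differs by $O(\sigma)$ from its value at $a_i$. By \eqref{conc}, this term is
\[
\pi\,\eta(a_i)\,\nu\cdot\nabla^\perp\log\eta^2(a_i)+O(\sigma).
\]
Finally, $R_{kn}$ is bounded, and it is $O(\sigma)$ on $B_i$. Since $|\nabla v|^2\le C\ee(v)$ in $\Omega$, the third term is $O(\sigma)$, again by \eqref{conc}. The two leading terms cancel by \eqref{ODE}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Take $\gamma_0=\sigma_0/2$, so that $\sigma\le\sigma_0$ on $[0,t]$. Let $\xi_i(\tau)$ be the points given by Proposition \ref{prop:loc} at time $\tau$, and set $y_i:=\xi_i-a_i$. We have
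\[
\Big\|\sum_id_i(\delta_{\xi_i}-\delta_{a_i})\Big\|=\sum_i|y_i| ,
\]
because the inequality $\le$ is clear and the test function $-\sum_id_i(\rmin-|x-a_i|)^+$ gives equality. Hence \eqref{xi} implies, at every time in $[0,t]$,
\begin{equation}\label{dictionary}
\Big|r_a-\pi\sum_i|y_i|\Big|\le\eps^{1/2},\qquad\big|P_i-\pi d_i\,\eta(\xi_i)\,y_i\big|\le C\eps^{1/2}.
\end{equation}
The second bound and Proposition \ref{prop:moment} yield
\begin{equation}\label{weighted}
\big|\eta(\xi_i(t))\,y_i(t)-\eta(\xi_i(0))\,y_i(0)\big|\le C\int_0^t\sigma(\tau)\,d\tau+C\eps^{1/2}.
\end{equation}

We now remove the weight. Let $z_i:=|y_i(t)-y_i(0)|$. The path $\tau\mapsto a_i(\tau)+y_i(0)$, followed by a segment of length $z_i$, joins $\xi_i(0)$ to $\xi_i(t)$ within $\Omega$. Therefore $|\eta(\xi_i(t))-\eta(\xi_i(0))|\le C(t+z_i)$. Since $|y_i(0)|\le2\sigma(0)$, we deduce from \eqref{weighted} that
\[
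\emin\,z_i\le C\sigma(0)\,(t+z_i)+C\int_0^t\sigma(\tau)\,d\tau+C\eps^{1/2}.
\]
After decreasing $\sigma_0$, we can absorb $C\sigma(0)z_i$ in the left-hand side. With $h(\tau):=\sigma(\tau)+\sigma(0)$, the first bound in \eqref{dictionary} then gives, for some constant $C_1$,
\[
h(t)-2\sigma(0)=r_a^t-r_a^0\le\pi\sum_iz_i+2\eps^{1/2}\le C_1\int_0^th(\tau)\,d\tau+C_1\eps^{1/2}.
\]
The same holds at all earlier times, so by Gronwall's lemma
\[
r_a^t-r_a^0\le\big(2\sigma(0)+C_1\eps^{1/2}\big)\big(e^{C_1t}-1\big)+C_1\eps^{1/2}.
\]
As $C_1\eps^{1/2}\le\sigma(0)$ and $3(e^{C_1t}-1)\le e^{3C_1t}-1$, this proves \eqref{main} with $C_0=3C_1$.\qed

\begin{rem}\label{rem:sharp}
We justify the last sentence of Remark \ref{rem:statement}. Let $l=d_1=1$, $\Omega=B(0,1)$, $T_{\rm col}=1/4$ and $a(0)=0$. The weights below are extended so as to be Gaussian near infinity. Then $\eta v$ solves a defocusing cubic Schr\"odinger equation with a harmonic potential plus a bounded one, and the Cauchy problem is well posed.

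For $b^0\in\C\simeq\R^2$ near $0$, take $v^0=(x-b^0)/\max(|x-b^0|,\eps)$, which has energy $\pi\eta^2(b^0)L+O(1)$. Theorem \ref{thm:main}, applied to the solution $b$ of \eqref{ODE} starting from $b^0$, shows that $Jv^t\to\pi\delta_{b(t)}$ as $\eps\to0$. If \eqref{main} held along $a$ without the positive part, we would get in the limit
\[
|b(t)-a(t)|\le|b^0|+\big(\eta^2(b^0)-\eta^2(0)+|b^0|\big)\big(e^{C_0t}-1\big).
\]

$i)$ Let $\log\eta^2=2x_1$ in $\Omega$ and $b^0=(-\beta,0)$, with $\beta>0$ small. Then $|b(t)-a(t)|=\beta$, while $e^{-2\beta}-1+\beta<0$. The inequality fails for every $C_0>0$.

$ii)$ Let $\log\eta^2=-k^{-1}\sin(kx_1)\sin(kx_2)$ in $\Omega$ and $b^0=(\beta,0)$. Here $\eta(b^0)=\eta(0)$, so the positive part plays no role. We have $a\equiv0$, and $b$ moves along the first axis with speed $\sin(k|b|)$. Differentiating the inequality at $t=0$ gives $\sin(k\beta)\le C_0\beta$ for all small $\beta>0$, that is, $C_0\ge k$. Yet $\rmin=1$, and $\eta$, $\eta^{-1}$, $\nabla\eta^2$ are bounded in $\Omega$ uniformly in $k\ge1$.
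\end{rem}

\section{Estimates on the ground state}

To apply Theorem \ref{thm:main} to a ground state we need bounds that are uniform in $\eps$. Estimates of this kind are known under further assumptions on $V$ \cite{IgMi,KaSo}, and a $C^1$ bound for general $V$ is given in \cite[Section 9]{JS}. Our proof follows the same pattern, an energy bound and then the maximum principle.

\begin{prop}\label{prop:ground}
Let $\eta$ be a ground state of mass $m$ and let $K\subset\Otf$ be compact. There is $C=C(V,m,K)$ such that, for small $\eps$,
\[
\|\eta^2-\rhotf\|_{C^1(K)}\le C\eps^{1/2},\qquad\|\eta^2\|_{C^2(K)}\le C .
\]
\end{prop}

\begin{proof}
{\bf 1}. On functions of mass $m$, the functional $2\eps^2\boE$ differs by a constant from
\[
F(u):=\int\eps^2|\nabla u|^2+\tfrac12(|u|^2-\rhotf)^2+(V-\lambda_0)^+|u|^2 .
\]
Let $U:=c\,\rhotf/\sqrt{\rhotf+\eps}$, where $c=1+O(\eps)$ is chosen so that $M(U)=m$. This function vanishes outside the bounded set $\Otf$, and satisfies $|\nabla U|^2\le C/\eps$ and $|U^2-\rhotf|\le C\eps$. Hence $F(\eta)\le F(U)\le C\eps$. Multiplying \eqref{EL} by $\eta$, we obtain
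\[
m(\lambda-\lambda_0)=\int\eps^2|\nabla\eta|^2+(V-\lambda_0)^+\eta^2+(\eta^2-\rhotf)^2+\rhotf(\eta^2-\rhotf)=O(\eps^{1/2}).
\]

{\bf 2}. Set $p:=\lambda-V$, so that \eqref{EL} reads $\eta^2=p+\eps^2\Delta\eta/\eta$. Choose $r>0$ such that the closed $2r$-neighborhood of $K$ lies in $\Otf$. On that set $p-\rhotf$ is a constant of size $O(\eps^{1/2})$, and $p\ge1/C$. Let $\dist(x_0,K)\le r$, and let $g:=1-|x-x_0|^2/r^2$ on $B:=B(x_0,r)$.

The function $\phi:=g^2\sqrt p$ satisfies
\[
\Delta\phi=2|\nabla g|^2\sqrt p+O(g)\ge\frac1C-Cg\ge-C'\phi .
\]
The quotient $\eta/\phi$ attains its minimum over $B$ at an interior point $x_1$, where $\Delta\eta/\eta\ge\Delta\phi/\phi\ge-C'$. Thus
\[
\frac{\eta^2}p(x_0)\ge\frac{\eta^2}{g^4p}(x_1)\ge\frac{\eta^2}p(x_1)\ge1-C\eps^2 .
\]
Similarly, $\tilde\phi:=\sqrt p/g$ satisfies $\Delta\tilde\phi\le Cg^{-2}\tilde\phi$. The quotient $\eta/\tilde\phi$ attains its maximum at an interior point $x_2$, where $\Delta\eta/\eta\le Cg^{-2}$. Thus
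\[
\frac{\eta^2}p(x_0)\le\frac{g^2\eta^2}p(x_2)\le1+C\eps^2 .
\]
We conclude that $|\eta-\sqrt p|\le C\eps^2$ on the $r$-neighborhood of $K$.

\smallskip
{\bf 3}. For $x_0\in K$, the function $\theta(y):=\eps^{-2}(\eta-\sqrt p)(x_0+\eps y)$ is bounded on $B(0,2)$. With $q(y):=\sqrt p\,(x_0+\eps y)$, it solves
\[
\Delta\theta=(q+\eps^2\theta)(2q+\eps^2\theta)\,\theta-(\Delta\sqrt p)(x_0+\eps y).
\]
The right-hand side is bounded, so $\theta$ is bounded in $C^1(B(0,1))$ by interior estimates. The right-hand side is then bounded in $C^1(B(0,1))$, so $|\nabla^2\theta(0)|\le C$. In the original variables, $|\nabla(\eta-\sqrt p)|\le C\eps$ and $|\nabla^2(\eta-\sqrt p)|\le C$ on $K$, which completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:limit}}

Suppose that the points $b_i(t)$ are distinct for $0\le t\le T$, and let $\Omega\subset\subset\Otf$ be any open set containing their trajectories. Define $v$ from $u_\eps$ by \eqref{change}, and let $a_i$ solve \eqref{ODE} with $a_i(0)=b_i^0$. By Proposition \ref{prop:ground} and the continuous dependence of solutions on the vector field, $a_i\to b_i$ uniformly on $[0,T]$. By the same proposition, Theorem \ref{thm:main} applies with $T_{\rm col}=T$ and with constants independent of $\eps$.

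The energy assumption and \eqref{split} give $\Sigma\to0$. In particular $\Ee(v^t)\le CL$, so that
\[
\|j(v^t)\|_{L^1(\Omega)}\le\|v^t\|_{L^2(\Omega)}\|\nabla v^t\|_{L^2(\Omega)}\le C\sqrt L .
\]
Since $j(u_\eps^t)=\eta^2j(v^t)$, we have for every $t$
\begin{equation}\label{compare}
\Big\|\curl\frac{j(u_\eps^t)}{\rhotf}-2Jv^t\Big\|\le\Big\|\frac{\eta^2}{\rhotf}-1\Big\|_{L^\infty(\Omega)}\|j(v^t)\|_{L^1(\Omega)}\le C\sqrt{\eps L}.
\end{equation}
Hence $r_a^0\to0$, and the right-hand side of \eqref{main} tends to $0$ uniformly on $[0,T]$. As $r_a^t$ is continuous in $t$, the condition $\Sigma+r_a^t\le\gamma_0$ persists up to time $T$ when $\eps$ is small, and $\sup_{[0,T]}r_a^t\to0$. Together with \eqref{compare} and $a_i\to b_i$, this proves \eqref{conv} on $[0,T]$.\qed

\end{document}
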